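\documentclass[reqno]{amsart}

\usepackage{a4wide, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\loc{\mathrm{loc}}
\newcommand\adm{m_{\mathrm{ADM}}}
\newcommand\norm[1]{\Vert #1 \Vert}
\newcommand\ub{\bar{u}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the low-regularity positive mass theorem]{A short proof of the positive mass theorem for low-regularity Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grant and Tassotti that the ADM mass is non-negative for continuous, asymptotically flat metrics in $W^{2,n/2}_{\loc}$ with non-negative scalar curvature, on manifolds that are spin or have dimension at most $7$. If the mass is negative, then cutting the metric off and applying the Poincar\'e inequality on one annulus shows that the conformal Laplacian is positive on a connected sum with a torus. This property survives mollification, which is impossible. No differential equation is solved on a non-compact manifold. The argument also gives a sharper form of Grant and Tassotti's lower bound for the mass, and extends to metrics in $L^{\infty}_{\loc} \cap W^{1,n}_{\loc}$.
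\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The positive mass theorem of Schoen--Yau~\cite{SY} and Witten~\cite{Witten} is known to hold for several classes of metrics that are not twice differentiable. For non-spin manifolds, the usual proof builds smooth metrics with non-negative scalar curvature whose masses converge to that of the given metric. The purpose of this paper is to show that this construction can be omitted.

We begin with the definitions. Let $M$ be a connected manifold of dimension $n \ge 3$ with one end. A complete metric $g$ on $M$ is \emph{asymptotically flat} if there is a compact set $K$ such that $M \setminus K$ is identified with $\{ x \in \R^n : |x| > r_0 \}$, the metric is smooth there, its scalar curvature $s_g$ is integrable, and
\begin{equation}
\label{decay}
|g_{ij} - \delta_{ij}| + |x| \, |\partial g_{ij}| + |x|^2 \, |\partial^2 g_{ij}| = O(|x|^{-q}) \qquad \text{for some } q > \frac{n-2}{2}.
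\end{equation}
Let $\omega_{n-1}$ be the area of the unit sphere, and set
\[
a_n := 4 \, \frac{n-1}{n-2}, \qquad b_n := 2 (n-1) \omega_{n-1}, \qquad n^* := \frac{2n}{n-2}.
\]
The \emph{ADM mass} (see~\cite{Bartnik}) is defined by
\begin{equation}
\label{mass}
b_n \, \adm(g) := \lim_{r \to \infty} F(r), \qquad F(r) := \int_{|x| = r} \left( \partial_i g_{ij} - \partial_j g_{ii} \right) \frac{x^j}{r} \, dS,
\end{equation}
where $dS$ is the Euclidean area element and repeated indices are summed. The result that we reprove is the following.

\begin{theorem*}[Grant--Tassotti~\cite{GT}]
Suppose that $M$ is spin or that $n \le 7$. If $g \in C^0(M) \cap W^{2,n/2}_{\loc}(M)$ is asymptotically flat and $s_g \ge 0$ in the distributional sense, then $\adm(g) \ge 0$.
\end{theorem*}

Grant and Tassotti also bound the mass from below when $s_g$ has a small negative part $(s_g)_-$. We obtain this in a stronger form. Let $c_1[g]$ be the best constant in the inequality $\norm{\varphi}_{L^{n^*}}^2 \le c_1[g] \, \norm{d\varphi}_{L^2}^2$ for $\varphi \in C_c^{\infty}(M)$, with norms taken with respect to $g$.

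\begin{theorem*}
Suppose that $M$ is spin or that $n \le 7$. If $g \in C^0(M) \cap W^{2,n/2}_{\loc}(M)$ is asymptotically flat and $\alpha := a_n^{-1} c_1[g] \, \norm{(s_g)_-}_{L^{n/2}} < 1$, then
\[
\adm(g) \ge - \frac{\norm{(s_g)_-}_{L^1}}{b_n (1 - \alpha)}.
\]
\end{theorem*}

The bound in~\cite{GT} assumes that $(s_g)_-$ has compact support. It has $(1-\alpha)^2$ in place of $1 - \alpha$, and $\norm{(s_g)_-}_{L^{n/2}} \, \mu_g(\supp (s_g)_-)^{2/n^*}$ in place of $\norm{(s_g)_-}_{L^1}$, so it follows from ours by H\"older's inequality. For earlier lower bounds in the smooth case, see~\cite{ShiTam}.

\smallskip

Our approach is to work throughout with the quadratic form of the conformal Laplacian, rather than with the pointwise sign of the scalar curvature. When $g$ is cut off to the Euclidean metric across a large annulus, the total scalar curvature of the annulus is $-b_n \adm(g) + o(1)$. The Poincar\'e inequality shows that, to leading order, the quadratic form sees only this total. Negative mass therefore makes the form coercive on the closed manifold obtained by rolling the flat end up into a torus. Coercivity is an open condition, so a single mollification gives a smooth metric that is conformal to one of positive scalar curvature. This contradicts the classical obstruction of Schoen--Yau~\cite{SY2} and Gromov--Lawson~\cite{GL}.

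The proof in~\cite{GT} follows the conformal method of Miao~\cite{Miao}. It controls the negative part of the scalar curvature and the Sobolev constants of a family of mollified metrics. It then solves an elliptic equation on $M$ for each of them, expands and estimates the solutions, and shows that the corrected masses converge. Hafemann~\cite{Hafemann} extends this scheme to $C^0 \cap W^{1,n}_{\loc}$ by means of a commutator lemma, and Graf and Hafemann~\cite{GH} treat rough ends by a density theorem. Lee, Litzinger and Simon~\cite{LLS} reach $L^{\infty} \cap W^{1,n}_{\loc}$ by Ricci flow. On spin manifolds, Lee and LeFloch~\cite{LL} carry out Witten's argument for metrics in $C^0 \cap W^{1,n}_{\loc}$. None of these steps is needed here. Our proof of the first theorem uses only the Sobolev and Poincar\'e inequalities on compact sets, and the first eigenfunction of a smooth operator on a closed manifold.

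The one deep input is the torus obstruction, which concerns smooth metrics on closed manifolds. It takes the place that the smooth positive mass theorem has in~\cite{GT}. The latter is commonly deduced from the former by a density theorem followed by Lohkamp's compactification~\cite{Lohkamp}, and our argument bypasses that deduction as well. Remark~\ref{rem:pmt} shows that the smooth positive mass theorem can be used as the input instead, at the cost of one further step.

Several of the ideas are borrowed. Closing up the end into a torus is due to Lohkamp~\cite{Lohkamp}, and has been applied to singular metrics in, for example, \cite{CLZ}. The cut-off, and the computation of its total scalar curvature, come from the density theorem of Schoen and Yau~\cite{SY3} (see also~\cite{LLU}). The use of the first eigenfunction goes back to Kazdan and Warner~\cite{KW}. The quadratic form is studied for rough metrics in~\cite{Maxwell}, and in connection with the mass in~\cite{HH, BW}. Our contribution is to replace the solution of an equation on $M$ by the elementary estimate of Lemma~\ref{lemma:annulus}, which we have not found in the literature, and to mollify only at the very end.

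\smallskip

The paper is arranged as follows. Section~\ref{sec:rough} fixes notation and states the torus obstruction. The proof of the first theorem occupies Section~\ref{sec:approx} and the first half of Section~\ref{sec:mass}, and the lower bound is proved in Section~\ref{sec:lower}. The rest of the paper is not needed for either result: Section~\ref{sec:weaker} weakens the regularity assumption, and Section~\ref{sec:remarks} contains some closing remarks.

\section{Rough metrics and non-negative scalar curvature}
\label{sec:rough}

We call a Riemannian metric \emph{rough} if it lies in $C^0 \cap W^{2,n/2}_{\loc}$. In a chart, the scalar curvature of such a metric $h$ satisfies, schematically,
\begin{equation}
\label{schematic}
s_h \sqrt{\det h} = A(h) \, \partial^2 h + B(h) \, \partial h \, \partial h,
\end{equation}
where $A$ and $B$ are smooth functions on the positive definite matrices. Since $W^{2,n/2}_{\loc} \subset W^{1,n}_{\loc}$, we have $s_h \in L^{n/2}_{\loc}$. Non-negativity of $s_h$ in the distributional sense therefore means that $s_h \ge 0$ almost everywhere.

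For a compact region $U$ and $u \in C^{\infty}(U)$, we define
\[
Q_h(u; U) := \int_U \left( a_n |du|_h^2 + s_h u^2 \right) d\mu_h.
\]
We say that $Q_h$ is \emph{coercive on $U$} if there is $c > 0$ such that $Q_h(u; U) \ge c \, \norm{u}_{W^{1,2}(U)}^2$ for all $u \in C^{\infty}(U)$. No boundary condition is imposed on $u$.

\medskip

\noindent\textbf{Standing assumption}: $M$ is spin or $n \le 7$, and $g$ is a rough, asymptotically flat metric on $M$. We write $m := \adm(g)$.

\begin{theorem}
\label{thm:main}
If $s_g \ge 0$ in the distributional sense, then $m \ge 0$.
\end{theorem}

We will deduce this from the following classical result.

\begin{theorem}[Schoen--Yau~\cite{SY2}, Gromov--Lawson~\cite{GL}]
\label{thm:torus}
Let $N$ be a closed, connected, oriented $n$-manifold that admits a map of non-zero degree to the torus $T^n$. If $3 \le n \le 7$, or if $N$ is spin, then $N$ carries no smooth metric of positive scalar curvature.
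\end{theorem}

\section{Smooth approximations and conformal transformations}
\label{sec:approx}

The lack of smoothness of $g$ is dealt with entirely by the next lemma.

\begin{lemma}
\label{lemma:smooth}
Let $h$ be a rough metric on a closed, connected manifold $N$. If $Q_h$ is coercive on $N$, then $N$ carries a smooth metric of positive scalar curvature.
\end{lemma}

\begin{proof}
Mollifying in charts and patching with a partition of unity gives smooth metrics $h_j$ that converge to $h$ uniformly and in $W^{2,n/2}$, hence also in $W^{1,n}$. Fix a smooth background metric $e$ with which to take norms, and write $J_h := d\mu_h / d\mu_e$. By~\eqref{schematic}, $J_{h_j} s_{h_j} \to J_h s_h$ in $L^{n/2}$. The H\"older and Sobolev inequalities give
\begin{equation}
\label{open}
\begin{aligned}
|Q_{h_j}(u; N) - Q_h(u; N)|
&\le a_n \norm{J_{h_j} h_j^{-1} - J_h h^{-1}}_{L^{\infty}} \norm{du}_{L^2}^2 + \norm{J_{h_j} s_{h_j} - J_h s_h}_{L^{n/2}} \norm{u}_{L^{n^*}}^2
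\\
&\le o(1) \, \norm{u}_{W^{1,2}}^2
\end{aligned}
\end{equation}
as $j \to \infty$, uniformly in $u$. Hence $Q_{h_j}$ is coercive for some $j$, and the lowest eigenvalue $\lambda$ of $-a_n \Delta_{h_j} + s_{h_j}$ is positive. The corresponding eigenfunction $\phi$ is smooth and may be taken positive. The metric $\phi^{4/(n-2)} h_j$ has scalar curvature $\lambda \, \phi^{-4/(n-2)} > 0$.
\end{proof}

\section{Mass calculations}
\label{sec:mass}

Fix a smooth function $\psi \colon \R \to [0,1]$ that equals $1$ near $(-\infty, 1]$ and $0$ near $[2, \infty)$. For large $r$, define the compact sets
\[
M_r := M \setminus \{ |x| > r \}, \qquad A_r := \{ r \le |x| \le 2r \},
\]
and let $\chi_r := \psi(|x|/r)$, extended by $1$ over $K$. We consider the rough metric
\[
h = h_r := \chi_r \, g + (1 - \chi_r) \, \delta,
\]
which equals $g$ on $M_r$ and is Euclidean outside $M_{2r}$. For $u \in C^{\infty}(M_{2r})$, let $\ub$ be the Euclidean mean value of $u$ over $A_r$, and put
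\[
D(u) := \int_{M_{2r}} |du|_h^2 \, d\mu_h.
\]
Throughout this section, constants $C$ are independent of $r$ and $u$. By~\eqref{decay},
\begin{equation}
\label{hdecay}
|h - \delta| + r |\partial h| + r^2 |\partial^2 h| \le C r^{-q} \qquad \text{on } A_r.
\end{equation}
In particular, $h$ and $\delta$ are uniformly equivalent on $A_r$. The annulus $A_1$ is connected, so we may rescale its Poincar\'e inequality to obtain
\begin{equation}
\label{poincare}
\int_{A_r} (u - \ub)^2 \, dx \le C r^2 D(u).
\end{equation}

\begin{lemma}
\label{lemma:annulus}
There is a function $\eps(r)$, tending to $0$ as $r \to \infty$, such that for all $u \in C^{\infty}(M_{2r})$,
\[
\left| \int_{A_r} s_h u^2 \, d\mu_h + b_n m \, \ub^2 \right| \le \eps(r) \left( \ub^2 + D(u) \right).
\]
\end{lemma}

\begin{proof}
Let $\sigma := s_h \sqrt{\det h}$. Expanding the scalar curvature about $\delta$ and using~\eqref{hdecay}, we have on $A_r$
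\[
\sigma = \partial_j \left( \partial_i h_{ij} - \partial_j h_{ii} \right) + O(r^{-2q-2}), \qquad |\sigma| \le C r^{-q-2}.
\]
Now $h = g$ near the inner boundary of $A_r$, and $h = \delta$ near the outer boundary. The divergence theorem and~\eqref{mass} give
\[
\int_{A_r} \sigma \, dx = - F(r) + O(r^{n-2-2q}) = - b_n m + o(1).
\]
Next, write $w := u - \ub$, so that $u^2 - \ub^2 = 2 \ub w + w^2$. By the Cauchy--Schwarz inequality and~\eqref{poincare},
\[
\left| \int_{A_r} \sigma \, (u^2 - \ub^2) \, dx \right|
\le C r^{-q-2} \int_{A_r} \left( |\ub| \, |w| + w^2 \right) dx
\le C r^{\frac{n-2}{2} - q} \, |\ub| \, D(u)^{1/2} + C r^{-q} D(u).
\]
Both powers of $r$ are negative, since $q > \frac{n-2}{2}$. The last two displays prove the lemma.
\end{proof}

\begin{proposition}
\label{prop:torus}
For no $r$ is there a constant $\kappa > 0$ such that
\begin{equation}
\label{coercive}
Q_h(u; M_{2r}) \ge \kappa \left( \ub^2 + D(u) \right) \qquad \text{for all } u \in C^{\infty}(M_{2r}).
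\end{equation}
\end{proposition}

\begin{proof}
Suppose that~\eqref{coercive} holds. Discard the part of the end that lies outside the cube $[-3r, 3r]^n$, and identify opposite faces of the cube. The result is a closed, connected manifold $N$, on which $h$ is a rough metric that is flat outside $M_{2r}$. For $u \in C^{\infty}(N)$,
\[
Q_h(u; N) \ge \min(\kappa, a_n) \left( \ub^2 + \int_N |du|_h^2 \, d\mu_h \right).
\]
By the Poincar\'e inequality on $N$, the right-hand side dominates a positive multiple of $\norm{u}_{W^{1,2}(N)}^2$. Lemma~\ref{lemma:smooth} now gives a smooth metric of positive scalar curvature on $N$.

However, $N$ is the connected sum of $T^n$ with the closed manifold $M \cup \{ \infty \}$, and is spin if $M$ is spin. If $N$ is orientable, collapsing $M_{2r}$ to a point gives a map $N \to T^n$ of degree $\pm 1$. If it is not, then $n \le 7$ and we pass to the orientation cover. This contains two disjoint copies of $N \setminus M_{2r}$, and we collapse the complement of one of them. In either case, we contradict Theorem~\ref{thm:torus}.
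\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:annulus},
\begin{equation}
\label{master}
Q_h(u; M_{2r}) \ge \big( a_n - \eps(r) \big) D(u) + \big( - b_n m - \eps(r) \big) \ub^2 + \int_{M_r} s_g u^2 \, d\mu_g.
\end{equation}
The last term is non-negative. If $m < 0$, then~\eqref{coercive} holds for large $r$, contrary to Proposition~\ref{prop:torus}.
\end{proof}

\subsection{Lower bound on the mass}
\label{sec:lower}

The inequality~\eqref{master} holds whatever the sign of $s_g$, so we need only estimate its last term. In this subsection, $\norm{\cdot}_p$ is the norm of $L^p(M, g)$ and $V := (s_g)_-$. Note that $V \in L^1 \cap L^{n/2}$, since $s_g$ is integrable on $M$ and bounded near infinity.

\begin{theorem}
\label{thm:lower}
If $\alpha := a_n^{-1} c_1[g] \, \norm{V}_{n/2} < 1$, then $b_n m \ge - \norm{V}_1 / (1 - \alpha)$.
\end{theorem}

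\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $V \neq 0$, so that $c_1[g]$ is finite by hypothesis. Suppose that the conclusion fails. We can then choose $\alpha < \gamma < \beta < 1$ with $- b_n m > \norm{V}_1 / (1 - \beta)$. Given $u \in C^{\infty}(M_{2r})$, let $v := \chi_r (u - \ub) \in C_c^{\infty}(M)$. We claim that, for all large $r$ and all $u$,
\begin{equation}
\label{claim}
\int_M V v^2 \, d\mu_g \le a_n \gamma \, D(u).
\end{equation}

From~\eqref{poincare} and $|d\chi_r| \le C/r$ we get $\norm{dv}_2 \le C D(u)^{1/2}$, and hence $\norm{v}_{n^*} \le C D(u)^{1/2}$. To recover the correct constant, we use a second cut-off $\eta := \psi(T^{-1} \log |x|)$, extended by $1$ over $K$. We have $\norm{d\eta}_n^n = O(T^{1-n})$, and $\eta \to 1$ pointwise as $T \to \infty$. Given $\theta > 0$, we may therefore fix $T$ so that
\[
\norm{d\eta}_n \le \theta, \qquad \norm{(1 - \eta)^2 V}_{n/2} \le \theta^2.
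\]
Once $M_r$ contains $\supp \eta$, we have $d(\eta v) = \eta \, du + v \, d\eta$, so
\[
\norm{d(\eta v)}_2 \le D(u)^{1/2} + \theta \norm{v}_{n^*} \le (1 + C\theta) D(u)^{1/2}.
\]
Writing $v = \eta v + (1 - \eta) v$ and applying the H\"older and Sobolev inequalities, we find that
\[
\norm{V^{1/2} v}_2 \le \norm{V}_{n/2}^{1/2} \norm{\eta v}_{n^*} + \theta \norm{v}_{n^*}
\le \left( (a_n \alpha)^{1/2} (1 + C\theta) + C\theta \right) D(u)^{1/2}.
\]
As $C$ does not depend on $\theta$, a small enough choice of $\theta$ gives~\eqref{claim}.

On $M_r$, we have $u^2 = (\ub + v)^2 \le \ub^2 / (1 - \beta) + v^2 / \beta$. Inserting this and~\eqref{claim} into~\eqref{master} yields
\[
Q_h(u; M_{2r}) \ge \left( a_n \Big( 1 - \frac{\gamma}{\beta} \Big) - \eps(r) \right) D(u) + \left( - b_n m - \frac{\norm{V}_1}{1 - \beta} - \eps(r) \right) \ub^2.
\]
Both coefficients are positive for large $r$, which contradicts Proposition~\ref{prop:torus}.
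\end{proof}

\section{Metrics of lower regularity}
\label{sec:weaker}

Our argument needs neither continuity nor second derivatives of the metric on $K$. Let $h$ be a metric in $W^{1,n}_{\loc}$ such that $h$ and $h^{-1}$ are locally bounded. Following~\cite{LL}, one defines its scalar curvature by fixing a smooth background metric $e$, with connection $\nabla$, and integrating by parts once. This gives
\begin{equation}
\label{distribution}
\langle s_h, \varphi \rangle = \int \big( Y_h(\varphi) + Z_h \, \varphi \big) \, d\mu_e,
\end{equation}
which equals $\int s_h \varphi \, d\mu_h$ when $h$ is smooth. The vector field $Y_h$ is linear in $\nabla h$, the function $Z_h$ is a polynomial of degree at most two in $\nabla h$, and the coefficients of both are smooth functions of $(x, h)$. We define $Q_h$ with $\langle s_h, u^2 \rangle$ in place of $\int s_h u^2 \, d\mu_h$.

The following is the inequality proved in~\cite{LLS} by Ricci flow, and in~\cite{Hafemann} for continuous metrics.

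\begin{theorem}
\label{thm:weaker}
Theorem~\ref{thm:main} remains true if, instead of being rough, $g$ lies in $W^{1,n}_{\loc}(M)$ and $g$, $g^{-1}$ are locally bounded.
\end{theorem}

\begin{proof}
Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ near $K$ and supported in the interior of $M_r$. The last term of~\eqref{master} becomes $\langle s_g, \zeta u^2 \rangle + \int_{M_r} (1 - \zeta) s_g u^2 \, d\mu_g$, which is still non-negative. It therefore suffices to extend Lemma~\ref{lemma:smooth} to the present class.

The mollified metrics $h_j$ on $N$ are uniformly equivalent to $e$. They converge to $h$ in $W^{1,n}$ and, along a subsequence, almost everywhere. By dominated convergence, $Y_{h_j} \to Y_h$ in $L^n$ and $Z_{h_j} \to Z_h$ in $L^{n/2}$. (In particular, \eqref{distribution} does not depend on $e$.) For any $Y$ and $Z$, the H\"older and Sobolev inequalities give
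\begin{equation}
\label{YZ}
\left| \int_N \big( Y(u^2) + Z u^2 \big) \, d\mu_e \right| \le C \left( \norm{Y}_{L^n} + \norm{Z}_{L^{n/2}} \right) \norm{u}_{W^{1,2}}^2.
\end{equation}
Thus $Q_h$ extends continuously to $W^{1,2}(N)$, and remains coercive there.

Suppose that no $-a_n \Delta_{h_j} + s_{h_j}$ has positive lowest eigenvalue. Then there are $u_j$ with $\norm{u_j}_{W^{1,2}} = 1$ and $Q_{h_j}(u_j; N) \le 0$. Passing to a subsequence, $u_j \to u$ weakly in $W^{1,2}$ and strongly in $L^2$. For bounded $Y$ and $Z$, the integral in~\eqref{YZ} is continuous under this convergence. Approximating $Y_h$ and $Z_h$ by bounded fields and using~\eqref{YZ}, we deduce that $\langle s_{h_j}, u_j^2 \rangle \to \langle s_h, u^2 \rangle$. Moreover, $J_{h_j} h_j^{-1} du \to J_h h^{-1} du$ strongly in $L^2$, so
\[
\int_N |du_j|_{h_j}^2 \, d\mu_{h_j} \ge \int_N \left( 2 \langle du_j, du \rangle_{h_j} - |du|_{h_j}^2 \right) d\mu_{h_j} \longrightarrow \int_N |du|_h^2 \, d\mu_h.
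\]
Hence $Q_h(u; N) \le 0$, and so $u = 0$. But then $\langle s_{h_j}, u_j^2 \rangle \to 0$ and $\norm{du_j}_{L^2} \to 1$, so that $Q_{h_j}(u_j; N) > 0$ for large $j$, a contradiction. Some $h_j$ therefore has positive lowest eigenvalue, and we conclude as in Lemma~\ref{lemma:smooth}.
\end{proof}

\section{Closing remarks}
\label{sec:remarks}

\begin{remark}[The smooth positive mass theorem as input]
\label{rem:pmt}
Proposition~\ref{prop:torus} can also be derived from the smooth positive mass theorem on $M$. If~\eqref{coercive} holds, then $Q_h$ is coercive on $M_{2r}$. Mollifying near $K$ and arguing as in~\eqref{open}, we may assume that $h$ is smooth. Let $\mathcal{H} \subset L^{n^*}$ be the completion of $C_c^{\infty}(M)$ in the norm $\norm{dv}_{L^2}$ (see~\cite[Lemma~3.1]{SY} for the Sobolev inequality on $M$). Since $s_h$ is supported in $M_{2r}$, the form $Q_h(\,\cdot\,; M)$ defines an equivalent norm on $\mathcal{H}$, and has a unique minimiser $u$ in $1 + \mathcal{H}$. As $|u|$ is also a minimiser, $u \ge 0$. It solves $-a_n \Delta_h u + s_h u = 0$, so $u > 0$ by the maximum principle. Outside $M_{2r}$ it is a Euclidean harmonic function, so $u = 1 + A |x|^{2-n} + O(|x|^{1-n})$. Integration by parts gives $0 < Q_h(u; M) = - a_n (n-2) \omega_{n-1} A$. The smooth, scalar-flat metric $u^{4/(n-2)} h$ then has mass $2A < 0$, which is impossible.
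\end{remark}

\begin{remark}[Several ends]
If $M$ has finitely many asymptotically flat ends, then Theorem~\ref{thm:main} holds for each of them, because the others can be capped off. Take a smooth, closed, convex hypersurface in $\R^{n+1}$ that contains a flat disc $\{ |x| \le 2 \}$, and remove $\{ |x| < 1 \}$. The result $(P, k)$ has $s_k \ge 0$ and $s_k \not\equiv 0$, so $Q_k$ is coercive on $P$. Given an unwanted end, the metrics $k_{\rho} := k + \psi(|x|) \, (g_{ij}(\rho x) - \delta_{ij}) \, dx^i dx^j$ converge to $k$ in $C^2$ as $\rho \to \infty$. For large $\rho$, the form $Q_{\rho^2 k_{\rho}} = \rho^{n-2} Q_{k_{\rho}}$ is therefore coercive on $P$, and $(P, \rho^2 k_{\rho})$ attaches smoothly to $M$ along the sphere of radius $\rho$ in that end. The proof goes through for the capped manifold, with $a_n$ in~\eqref{master} replaced by a smaller positive constant independent of $r$.
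\end{remark}

\begin{remark}[Higher dimensions]
The assumption that $M$ is spin or $n \le 7$ enters only through Theorem~\ref{thm:torus}. The recent preprint~\cite[Theorem~A]{BZ} states that theorem for all closed oriented manifolds. Granting this, our results hold without the assumption.
\end{remark}

\begin{remark}[Rigidity]
Like~\cite{GT}, we do not treat the case $m = 0$, for which we refer to~\cite{Hafemann, LLS}. Nor does our argument approximate $g$ by smooth metrics with non-negative scalar curvature, as is done in the last part of~\cite{GT}. It shows that the mass inequality can be proved without doing so.
\end{remark}

\end{document}
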